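\documentclass[10pt,letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\unv}{\operatorname{unvd}}
\newcommand{\E}{\mathbb E}

\title{An explicit additive bound for oriented trees in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sumner conjectured that every oriented tree of order $n$ is contained in every tournament of order $2n-2$. Denote by $f(n)$ the smallest order that forces a tournament to contain all oriented trees of order $n$. K\"uhn, Mycroft and Osthus confirmed the conjecture beyond an unspecified threshold, while the best explicit estimate for all $n$, due to Ai and Lian, is $f(n)\le\lceil(18n-23)/7\rceil$. We prove that $f(n)\le2n+\min\{8\sqrt n+116,\,4\cdot10^5\}$ for every $n\ge2$, so the coefficient $18/7$ drops to the optimal value $2$. We also prove that $f(n)=2n-2$ for every $n\ge10^{20}$. The proofs round a fractional partition obtained from the tournament game and do not use the regularity lemma. The full conjecture remains open.
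\end{abstract}

\section{Introduction}

For an oriented tree $A$, let $\unv(A)$ be the least $N$ such that $A$ is a subdigraph of every tournament on $N$ vertices. Let $f(n)$ be the maximum of $\unv(A)$ over all oriented trees of order $n$. A regular tournament of order $2n-3$ contains no out-star of order $n$, so $f(n)\ge2n-2$, and Sumner conjectured that equality holds for all $n\ge2$. K\"uhn, Mycroft and Osthus~\cite{KMO} established equality for large $n$. Their proof relies on the regularity lemma and states no threshold, so it supplies no numerical bound on $f(n)$. We are concerned with explicit bounds that hold for every $n$.

H\"aggkvist and Thomason~\cite{HaTh} showed that $f(n)=O(n)$. The coefficient was lowered to $38/5$ by Havet~\cite{Havet}, to $7/2$ by Havet and Thomass\'e~\cite{HT}, to $3$ by El Sahili~\cite{ES}, and to $21/8$ by Dross and Havet~\cite{DH}. The current record, $f(n)\le\lceil(18n-23)/7\rceil$, belongs to Ai and Lian~\cite{AL}. For trees with $k$ leaves, Benford and Montgomery~\cite{BM1,BM2} obtained the bounds $n+O(k)$ and $n+k+o(n)$. For antidirected trees, the conjecture follows from the recent directed version of the Erd\H os--S\'os theorem~\cite{RS,SSW}.

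We determine $f(n)$ up to an explicit additive constant, and exactly from an explicit point onwards.

\begin{theorem}\label{thm:main}
For every $n\ge2$,
\[
 f(n)\le2n+\min\{8\sqrt n+116,\ 4\cdot10^5\}.
\]
Moreover, $f(n)=2n-2$ for every $n\ge10^{20}$.
\end{theorem}

This bound is smaller than that of Ai and Lian for all $n\ge532$, although theirs remains better for small orders. Some sample values are
\[
\begin{array}{c|rrrrr}
 n&532&10^3&10^4&10^5&10^6\\ \hline
 \text{Ai--Lian}&1365&2569&25711&257140&2571426\\
 \text{Theorem~\ref{thm:main}}&1364&2368&20916&202645&2008116.
\end{array}
\]
The additive constant and the exact range come from two results in terms of the number of non-leaf vertices.

\begin{theorem}\label{thm:saving}
Every oriented tree $A$ with $n\ge3$ vertices, $h$ of which are not leaves, satisfies
\[
 \unv(A)\le2n-\frac h{1000}+39\sqrt h+350.
\]
\end{theorem}

\begin{theorem}\label{thm:bundle}
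Let $A$ be an oriented tree with $n\ge3$ vertices, $h$ of which are not leaves. If some vertex is adjacent to at least $16h$ out-leaves, or to at least $16h$ in-leaves, then $\unv(A)\le2n-2$.
\end{theorem}

Havet and Thomass\'e conjectured that $\unv(A)\le2n-h-1$; see~\cite{DH}. Theorem~\ref{thm:saving} gives a saving linear in $h$ without assuming any relation between $h$ and $n$.

The proofs in~\cite{DH,AL} place the middle part of the tree in an interval of a median order, and they lose a number of vertices proportional to the length of that interval. We instead split the tournament fractionally into a top, a middle and a bottom. Every vertex meeting the middle then dominates essentially half of the bottom and is dominated by essentially half of the top. Rounding a middle of size $\mu$ costs only about $\sqrt\mu$ vertices. A further minimax argument produces a set of which any large group of vertices jointly dominates noticeably more than half. The resulting saving outweighs the rounding error when $h$ is large. When $h$ is small compared with $\sqrt n$, a median order gives the exact bound.

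Several ingredients have earlier sources. Separating a tree into a core and small branches, and embedding the branches inside neighbourhoods, is standard~\cite{KMO,BM2}. The distinction between large and small cores also appears in~\cite{KMO}. The tournament game was studied in~\cite{FR,LLL}, and related minimax and consumption arguments occur in voting theory~\cite{CRTW,CJMW}. The use of extreme points in Lemma~\ref{lem:split} follows Beck and Fiala~\cite{BF}. Fan, Lu and Chen~\cite{FLC} recently applied random rounding of a fractional absorbing set to Burr's conjecture.

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:round} proves the bound $2n+8\sqrt n+116$. Theorems~\ref{thm:saving} and~\ref{thm:bundle} are proved in Sections~\ref{sec:share} and~\ref{sec:bundle}, and Section~\ref{sec:global} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

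We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhoods of a vertex, and $N^+(P)=\bigcup_{v\in P}N^+(v)$. A leaf is an \emph{out-leaf} if it is the head of its arc and an \emph{in-leaf} otherwise. Its neighbour is its \emph{parent}. If $K$ is a subtree of $A$, the components of $A-K$ are the \emph{branches} of $K$. Each branch is joined to $K$ by one arc. It is an \emph{out-branch} if this arc leaves $K$ and an \emph{in-branch} otherwise. The \emph{dual} of a statement is obtained by reversing all arcs.

We use two published bounds. For an oriented tree $A$ with $n\ge2$ vertices and $k$ leaves, El Sahili~\cite{ES} and Dross and Havet~\cite{DH} proved, respectively, that
\begin{align}
 \unv(A)&\le3n-3,\label{eq:ES}\\
 \unv(A)&\le\left\lceil\tfrac32(n+k)-2\right\rceil.\label{eq:DH}
\end{align}
In particular, $\unv(A)\le3n$ and $\unv(A)\le\frac32(n+k)$, and these weaker forms also hold for a single vertex, with $k=0$. Embedding trees one at a time gives the following consequence.
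\begin{quote}
$(*)$ If trees of total order at most $s$ are each assigned a set of at least $3s$ vertices of a tournament, then they have disjoint copies inside their assigned sets.
\end{quote}

An ordering $(v_1,\ldots,v_N)$ of a tournament is a \emph{local median order} if, for all $i<j$, the vertex $v_i$ dominates at least half of $v_{i+1},\ldots,v_j$ and the vertex $v_j$ is dominated by at least half of $v_i,\ldots,v_{j-1}$. Any ordering with the maximum number of forward arcs has this property~\cite{HT}. For every $g$ and all $0\le c<c+J\le N$,
\begin{equation}\label{eq:window}
 |N^+(v_g)\cap\{v_{c+1},\ldots,v_{c+J}\}|\ge\frac{J-|g-c|}2.
\end{equation}
Indeed, if $g\le c+J$, then $v_g$ has at least $(c+J-g)/2$ out-neighbours among $v_{g+1},\ldots,v_{c+J}$, and at most $\max\{c-g,0\}$ of them have index at most $c$. If $g>c+J$, the bound is negative.

The next lemma is due to Havet and Thomass\'e~\cite{HT}; see also~\cite{AL}.

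\begin{lemma}\label{lem:greedy}
List the vertices of an out-arborescence as $x_1,\ldots,x_s$, so that $x_1$ is the root and every other vertex comes after its in-neighbour. In a local median order $(v_1,\ldots,v_N)$ with $N\ge2s-1$, there is an embedding that sends $x_1$ to $v_1$ and each $x_q$ into $\{v_1,\ldots,v_{2q-1}\}$.
\end{lemma}

\begin{proof}
Send each new vertex to the first unused out-neighbour to the right of the image of its in-neighbour. Suppose that $x_1,\ldots,x_q$ have been placed as required, but $x_{q+1}$ cannot be placed at a position at most $2q$. Let $1=i_0<\cdots<i_t$ be the positions of the path from $x_1$ to the in-neighbour of $x_{q+1}$, and put $i_{t+1}=2q$. For $0\le j\le t$, all out-neighbours of $v_{i_j}$ at positions in $(i_j,i_{j+1}]$ are used. Hence at least half of the $2q-1$ positions $2,\ldots,2q$ are used. But only $q-1$ of them are.
\end{proof}

A \emph{weight} on a tournament $T$ is a function $w:V(T)\to[0,1]$. We write $w(S)=\sum_{v\in S}w(v)$ and $|w|=w(V(T))$. The following lemma is our fractional substitute for a final interval of a median order.

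\begin{lemma}\label{lem:weights}
Let $c$ be a weight on a tournament and let $0\le s\le|c|$. There is a weight $w\le c$ with $|w|=s$ such that $w(N^+(v))>(s-1)/2$ whenever $w(v)<c(v)$.
\end{lemma}

\begin{proof}
For a nonempty vertex set $S$, consider the game in which two players each name a vertex of $S$ and the head of the resulting arc wins, with a draw if they name the same vertex. This game is symmetric and so has value zero. Thus there is a probability distribution $\pi_S$ on $S$ with $\pi_S(N^+(v))\ge\pi_S(N^-(v))$ for every $v\in S$~\cite{FR,LLL}.

Start with $w=0$. While $|w|<s$, let $S=\{v:w(v)<c(v)\}$, and add to $w$ the largest multiple of $\pi_S$ that preserves $w\le c$ and $|w|\le s$. Every step except possibly the last makes $S$ smaller, so the process ends. If $w(v)<c(v)$ at the end, then $v$ belonged to $S$ at every step. Hence $w(N^+(v))\ge w(N^-(v))$, and these two numbers sum to $s-w(v)>s-1$.
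\end{proof}

Finally, we need two standard tail bounds, both for $t>0$. Bernstein's inequality states that a sum of independent variables of mean zero, each of absolute value at most $1$ and with total variance at most $\mu$, is at least $t$ with probability at most $\exp(-t^2/(2\mu+2t/3))$. The Azuma--Hoeffding inequality states that a sum of $d$ martingale differences, each confined to an interval of length $1$ determined by the past, is at most $-t$ with probability at most $\exp(-2t^2/d)$.

\section{Rounding a fractional partition}\label{sec:round}

We first round only the middle part, leaving the top and bottom fractional. As a result, the error does not depend on the order of the tournament.

\begin{lemma}\label{lem:central}
Let $\alpha,\beta\ge0$ and $\lambda,\mu>0$, and let $T$ be a tournament with
\[
 |T|\ge2\alpha+2\beta+\mu+4\sqrt{2\lambda\mu}+\tfrac83\lambda+2.
\]
There are a set $M$ of at least $(1-2e^{-\lambda})\mu$ vertices and weights $w^-,w^+$, both vanishing on $M$, such that $w^-+w^+\le1$ and
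\[
 w^-(N^-(v))>\alpha,\qquad w^+(N^+(v))>\beta\qquad\text{for every }v\in M.
\]
\end{lemma}

\begin{proof}
Put $t=\sqrt{2\lambda\mu}+2\lambda/3$. Apply Lemma~\ref{lem:weights} with $c=1$ and $s=2\beta+2t+1$ to obtain a weight $y^+$. Then apply its dual with $c=1-y^+$ and $s=2\alpha+2t+1$ to obtain a weight $y^-$. By the assumption on $|T|$, this is possible and leaves room for a weight $y\le1-y^+-y^-$ with $|y|=\mu$. Every vertex $v$ with $y(v)>0$ satisfies
\begin{equation}\label{eq:fractional}
 y^-(N^-(v))>\alpha+t,\qquad y^+(N^+(v))>\beta+t.
\end{equation}

Write $y^\pm(z)=\rho^\pm(z)(1-y(z))$, taking $\rho^\pm(z)=0$ when $y(z)=1$. Then $\rho^-+\rho^+\le1$. Let $\xi_z$ be independent Bernoulli variables with means $y(z)$, and define $w^\pm(z)=\rho^\pm(z)(1-\xi_z)$. For each vertex $v$ and each sign, put
\[
 X_v^\pm=y^\pm(N^\pm(v))-w^\pm(N^\pm(v))=\sum_{z\in N^\pm(v)}\rho^\pm(z)\bigl(\xi_z-y(z)\bigr).
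\]
This sum is independent of $\xi_v$ and has variance at most $\mu$. Since $t^2\ge\lambda(2\mu+2t/3)$, Bernstein's inequality gives $\Pr(X_v^\pm\ge t)\le e^{-\lambda}$.

Let $M$ consist of the vertices $v$ with $y(v)>0$, $\xi_v=1$, $X_v^-<t$ and $X_v^+<t$. Then $\E|M|\ge(1-2e^{-\lambda})\mu$. Any outcome in which $|M|$ is at least its expectation has the required properties, by \eqref{eq:fractional}.
\end{proof}

The two remaining weights can be used to embed branches with no further rounding error.

\begin{lemma}\label{lem:split}
Let $\sigma\ge0$ be an integer, and let $B_1,\ldots,B_p$ be oriented trees with $\unv(B_i)\le|B_i|+\sigma$. Call each index either negative or positive, and let $a$ and $b$ be the total orders of the trees with negative and positive index, respectively. Suppose that a tournament has vertex sets $Z_1,\ldots,Z_p$ and weights $w^-,w^+$ with $w^-+w^+\le1$ such that
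\[
 w^-(Z_i)>a+\sigma\ \text{ for negative }i,\qquad w^+(Z_i)>b+\sigma\ \text{ for positive }i.
\]
Then it contains disjoint copies of $B_1,\ldots,B_p$, with the copy of $B_i$ inside $Z_i$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. By symmetry between the signs, it suffices to find a positive index $i$ and a copy of $B_i$ in $Z_i$ on which $w^-$ vanishes. Deleting this copy leaves every $w^-(Z_j)$ unchanged and lowers every $w^+(Z_j)$ by at most $|B_i|$, so the hypotheses hold for the remaining trees. We may first change the weights in any way that preserves the hypotheses.

If all indices have the same sign, say positive, replace $w^-$ by $0$ and note that $|Z_1|>b+\sigma\ge\unv(B_1)$.

Otherwise, increase $w^-$ to $1-w^+$. The weights that agree with $w^+$ in their totals on $Z_1,\ldots,Z_p$ form a polytope. Replace $w^+$ by an extreme point of this polytope, and again put $w^-=1-w^+$. The hypotheses are preserved, and the set $F=\{z:0<w^+(z)<1\}$ now has at most $p$ elements. For a positive index $i$ and a negative index $j$, we have
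\[
 w^+(F)+w^-(F)=|F|\le p\le(b-|B_i|+1)+(a-|B_j|+1).
\]
By symmetry, assume that $w^+(F)\le b-|B_i|+1$. The number of vertices $z\in Z_i$ with $w^+(z)=1$ is at least $w^+(Z_i)-w^+(F)>|B_i|+\sigma-1$. These vertices therefore contain the desired copy of $B_i$.
\end{proof}

\begin{proposition}\label{prop:peel}
Let $A$ be an oriented tree of order $n$, and let $K$ be a subtree of order $m$ whose branches $B$ all satisfy $\unv(B)\le|B|+\sigma$, where $\sigma\ge0$ is an integer. If $\lambda,\mu>0$ and $(1-2e^{-\lambda})\mu\ge\unv(K)$, then
\[
 \unv(A)\le2(n-m)+4\sigma+\mu+4\sqrt{2\lambda\mu}+\tfrac83\lambda+3.
\]
\end{proposition}

\begin{proof}
Let $a$ and $b$ be the total orders of the in- and out-branches, so $a+b=n-m$. Take a tournament whose order is the integer part of the stated bound. Apply Lemma~\ref{lem:central} with $\alpha=a+\sigma$ and $\beta=b+\sigma$, and embed $K$ in $M$. An out-branch attached to a vertex with image $v$ receives a positive index and the set $N^+(v)\setminus M$. An in-branch attached there receives a negative index and the set $N^-(v)\setminus M$. Lemma~\ref{lem:split} completes the embedding.
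\end{proof}

\begin{corollary}\label{cor:sqrt}
Every oriented tree $A$ of order $n$ satisfies $\unv(A)\le2n+8\sqrt n+116$.
\end{corollary}

\begin{proof}
For $n\le16$ this follows from $\unv(A)\le3n$. Otherwise, let $\tau=\lceil\sqrt n/2\rceil\ge3$, and choose a minimal nonempty subtree $K$ all of whose branches have fewer than $\tau$ vertices. Suppose that $K$ has $m$ vertices and $\ell$ leaves, where $\ell=0$ if $m=1$. By minimality, each leaf of $K$ together with the branches attached to it has at least $\tau$ vertices. Hence $\ell\le n/\tau\le2\sqrt n$. By \eqref{eq:ES}, we may take $\sigma=2\tau-5<\sqrt n-3$.

Set $\lambda=4$ and $\mu=\frac{25}{16}(m+\ell)$. Since $2e^{-4}<\frac1{25}$, we have $(1-2e^{-\lambda})\mu\ge\frac32(m+\ell)\ge\unv(K)$. As $2m=\frac{32}{25}\mu-2\ell$, Proposition~\ref{prop:peel} gives
\[
 \unv(A)\le2n+2\ell+4\sigma+\left(8\sqrt{2\mu}-\tfrac7{25}\mu\right)+\tfrac{41}3.
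\]
The bracket is at most $800/7$ for every $\mu$. Also $2\ell+4\sigma\le8\sqrt n-12$, and $\frac{800}7+\frac{41}3-12<116$.
\end{proof}

\section{Sharing out-neighbours}\label{sec:share}

So far, every vertex outside $K$ has cost at least two vertices of the tournament. Leaves with many different parents cost less, because Hall's condition involves the union of the parents' neighbourhoods.

\begin{lemma}\label{lem:union}
Let $Q$ be a tournament of order $U$, and let $q\ge3$ and $d\ge1$ be integers with $q+d\le U$. There is a set $D$ of $d$ vertices such that every set $P\subseteq V(Q)\setminus D$ of at least $q$ vertices satisfies
\[
 |N^+(P)\cap D|\ge\gamma d-\sqrt{d\ln U},\qquad\text{where }\ \gamma=\frac12+\frac q{9U}-\frac2q.
\]
\end{lemma}

\begin{proof}
It is enough to consider sets $P$ of size exactly $q$. For such a set and a vertex $z$, put
\[
 \delta_P(z)=\frac{|N^-(z)\cap P|}q,\qquad \eta_P(z)=\delta_P(z)\bigl(1-\delta_P(z)\bigr),\qquad g_P(z)=\delta_P(z)+\eta_P(z).
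\]
Thus $g_P(z)$ is the probability that $z\in N^+(x)\cup N^+(x')$ when $x,x'$ are independent uniformly random members of $P$.

\smallskip
\noindent\emph{Claim.} Every set $S$ of at least $q$ vertices carries a probability distribution $\pi$ such that $\sum_z\pi(z)g_P(z)\ge\gamma$ for all $q$-sets $P\subseteq S$.

By the minimax theorem, it suffices to take a random $q$-set $P\subseteq S$, with an arbitrary distribution, and to find a distribution $\nu$ on $S$ with $\E\sum_z\nu(z)g_P(z)\ge\gamma$. Let $\nu(z)=\Pr(z\in P)/q$. Then $\nu\le1/q$ and $\E\,\delta_P(z)=\nu(N^-(z))$, so
\begin{equation}\label{eq:delta}
 \E\sum_z\nu(z)\delta_P(z)=\frac12\Bigl(1-\sum_z\nu(z)^2\Bigr)\ge\frac12-\frac1{2q}.
\end{equation}
For $z\in P$, the number of directed paths of length two in $P$ with middle vertex $z$ is at most $q^2\eta_P(z)$. Every triple contains such a path, and $\sqrt{\eta_P}\ge2\eta_P$ because $\eta_P\le1/4$. Consequently,
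\[
 \sum_{z\in P}\sqrt{\eta_P(z)}\ge\frac2{q^2}\binom q3\ge\frac{q-3}3.
\]
Moreover, $\E\sum_{z\in P}1/\nu(z)\le qU$. The Cauchy--Schwarz inequality now gives
\[
 \E\sum_{z\in P}\nu(z)\eta_P(z)\ge\frac{(q-3)^2}{9qU}\ge\frac q{9U}-\frac2{3q}.
\]
Adding this to \eqref{eq:delta} proves the claim.

\smallskip
Choose $z_1,\ldots,z_d$ successively, drawing $z_i$ from the distribution $\pi_i$ that the claim provides for $V(Q)\setminus\{z_1,\ldots,z_{i-1}\}$. Let $D=\{z_1,\ldots,z_d\}$. For a fixed vertex set $Z$, the Azuma--Hoeffding inequality shows that
\begin{equation}\label{eq:azuma}
 |Z\cap D|\ge\sum_{i=1}^d\pi_i(Z)-\sqrt{d\ln U}
\end{equation}
fails with probability at most $U^{-2}$. There are fewer than $U^2$ sets of the form $Z=N^+(x)\cup N^+(x')$, even allowing $x=x'$. Fix an outcome in which \eqref{eq:azuma} holds for all of them. If $P$ is a $q$-set disjoint from $D$, the claim applies to $P$ at every step. Averaging \eqref{eq:azuma} over $(x,x')\in P^2$ gives
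\[
 |N^+(P)\cap D|\ge\sum_{i=1}^d\sum_z\pi_i(z)g_P(z)-\sqrt{d\ln U}\ge\gamma d-\sqrt{d\ln U}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:saving}]
Let $K$ be the subtree formed by the $h$ non-leaf vertices, let $\ell$ be its number of leaves, and put $u=\unv(K)$. By Corollary~\ref{cor:sqrt},
\begin{equation}\label{eq:u}
 u\le2h+8\sqrt h+116.
\end{equation}
Define $\Phi(U)=1.0001\,U+18\sqrt U+30$. We shall use $\lambda=10$ and $\mu=1.0001\,U$, for which
\begin{equation}\label{eq:Phi}
 (1-2e^{-\lambda})\mu\ge U\qquad\text{and}\qquad\mu+4\sqrt{2\lambda\mu}+\tfrac83\lambda+3\le\Phi(U).
\end{equation}
The branches of $K$ are single vertices, so Proposition~\ref{prop:peel} with $\sigma=0$ gives
\begin{equation}\label{eq:basic}
 \unv(A)\le2(n-h)+\Phi(u).
\end{equation}

Suppose first that $h\le10^7$. By \eqref{eq:u}, $\sqrt u\le\sqrt{2h}+11$, and \eqref{eq:basic} gives $\unv(A)\le2n+0.0002h+34\sqrt h+345$. This suffices because $0.0012h\le5\sqrt h$ in this range. Suppose next that $\ell\le0.33h$. Then $u\le1.995h$ by \eqref{eq:DH}, and \eqref{eq:basic} gives $\unv(A)\le2n-0.004h+26\sqrt h+30$, which again suffices.

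We may therefore assume that $h>10^7$ and $\ell>0.33h$. Every leaf of $K$ is the parent of a leaf of $A$. By duality, we may assume that the number $p$ of parents of out-leaves is at least $0.165h$. Let $A$ have $a$ in-leaves and $b$ out-leaves, and set
\[
 q=\lceil0.08h\rceil,\qquad d=\lceil0.16h\rceil,\qquad U=u+d,\qquad G=0.504\,d-\sqrt{d\ln U}.
\]
Then $d\le0.161h$ and $q+d\le U\le2.17h$. Hence the number $\gamma$ in Lemma~\ref{lem:union} is at least $0.504$, and $G\le p-q\le b$. We show that
\begin{equation}\label{eq:improved}
 \unv(A)\le2a+2(b-G)+\Phi(U).
\end{equation}

Take a tournament whose order is the integer part of this bound. By \eqref{eq:Phi}, Lemma~\ref{lem:central} applies with $\alpha=a$ and $\beta=b-G$. It gives weights $w^-,w^+$ and a set $M$, which we may shrink to have exactly $U$ vertices. Choose $D\subseteq M$ by Lemma~\ref{lem:union}, and embed $K$ in the $u$ vertices of $M\setminus D$. Let $\widetilde w$ be obtained from $w^+$ by giving weight $1$ to each vertex of $D$. Then $w^-+\widetilde w\le1$, and both weights vanish on the image of $K$.

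It remains to match the leaves to unused vertices. Consider a set $\Lambda^-$ of in-leaves and a set $\Lambda^+$ of out-leaves. Let $Z^\pm$ be the set of unused vertices that could receive at least one leaf of $\Lambda^\pm$. If $\Lambda^-\ne\varnothing$, then $w^-(Z^-)\ge a\ge|\Lambda^-|$. If $\Lambda^+\ne\varnothing$, let $P$ be the set of images of its parents, so that
\[
 \widetilde w(Z^+)\ge b-G+|N^+(P)\cap D|.
\]
When $|P|\ge q$, the right-hand side is at least $b\ge|\Lambda^+|$. When $|P|<q$, at least $p-q$ out-leaves lie outside $\Lambda^+$, so $|\Lambda^+|\le b-(p-q)\le b-G$. In all cases,
\[
 |Z^-\cup Z^+|\ge w^-(Z^-)+\widetilde w(Z^+)\ge|\Lambda^-|+|\Lambda^+|.
\]
Hall's theorem completes the embedding and proves \eqref{eq:improved}.

Since $a+b=n-h$, the right-hand side of \eqref{eq:improved} equals
\[
 2n+(u-2h)+(d-2G)+\bigl(\Phi(U)-U\bigr).
\]
We have $\ln U\le25+e^{-26}U\le25+10^{-11}U$, so $2\sqrt{d\ln U}\le4.1\sqrt h+10^{-5}h$. Therefore
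\[
 d-2G\le-0.00127h+4.1\sqrt h,\qquad \Phi(U)-U\le0.00022h+26.6\sqrt h+30.
\]
Together with \eqref{eq:u}, these estimates give $\unv(A)\le2n-0.00105h+38.7\sqrt h+146$.
\end{proof}

\section{Large bundles of leaves}\label{sec:bundle}

When one vertex carries many leaves of the same type, we can place these leaves last and let them absorb the errors made elsewhere.

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
By duality, assume that $x$ is the parent of at least $16h$ out-leaves. Let $K$ be the subtree of non-leaf vertices. Let $I$ be the in-arborescence formed by all vertices of $A$ from which there is a directed path to $x$, including $x$ itself. It contains no out-leaf of $A$. Every arc between $I$ and $A-I$ leaves $I$, and its tail lies in $K$. Let $A$ have $a$ in-leaves and $b$ out-leaves, and let $a'$ be the number of its in-leaves outside $I$. Fix a local median order $(v_1,\ldots,v_{2n-2})$ of a tournament.

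\smallskip
\noindent\emph{Case 1: $a'<4h$.}
Put $c=2|I|-1$ and $r=n-|I|\ge16h$. The set $R=\{v_{c+1},\ldots,v_{2n-2}\}$ has $2r-1$ vertices. By the dual of Lemma~\ref{lem:greedy}, embed $I$ in $\{v_1,\ldots,v_c\}$ with $x$ at $v_c$. Listing the vertices of $I\cap K$ first ensures that their positions are within $2h$ of $c$.

Deleting the out-leaves of $A$ from $A-I$ leaves a forest of order at most $s=h+a'$. Each of its components is joined to $I\cap K$ by one arc leaving $I$. Let $J=2h+6s$, so that $J\le32h-6\le|R|$. By \eqref{eq:window}, every image of a vertex of $I\cap K$ has at least $3s$ out-neighbours among $v_{c+1},\ldots,v_{c+J}$. Using $(*)$, embed each component among these vertices, inside the out-neighbourhood of the image of the vertex to which it is attached.

Only the out-leaves remain. Every vertex of $K$ now has a position within $J$ of $c$. By \eqref{eq:window}, its image has at least $(2r-1-J)/2\ge r-16h$ out-neighbours in $R$. Apart from the out-leaves at $x$, the forest $A-I$ has at most $r-16h$ vertices. Hence all out-leaves with a parent other than $x$ can be placed greedily in $R$. Finally, $v_c$ has at least $r$ out-neighbours in $R$, which is enough to place the out-leaves at $x$.

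\smallskip
\noindent\emph{Case 2: $a'\ge4h$.}
Call a vertex of the tournament \emph{high} if its outdegree is at least $n-1$, and \emph{low} if its indegree is at least $n-1$. Every vertex is exactly one of the two. An out-leaf whose parent has a high image can always be placed, since at most $n-2$ other vertices are in use. The same holds for an in-leaf whose parent has a low image.

Put $c=2a+h-1$, $L=\{v_1,\ldots,v_c\}$ and $R=\{v_{c+1},\ldots,v_{2n-2}\}$. Then $|L|\ge7h$ and $|R|=2b+h-1\ge21h$. Each $v_g$ with $g\le c-h$ has outdegree at least $\lceil(2b+2h-1)/2\rceil=b+h$. If $3h$ of these vertices are low, we embed $K$ among them, add the out-leaves greedily, and then add the in-leaves. We may therefore assume that $L$ contains fewer than $4h$ low vertices. Dually, we may assume that $R$ contains fewer than $4h$ high vertices.

At least $3h$ of the last $7h$ vertices of $L$ are high, so we can embed the tree $I\cap K$ among these high vertices. By \eqref{eq:window}, each image has at least $7h$ out-neighbours among the first $21h$ vertices of $R$, and at least $3h$ of these are low. Using $(*)$, extend the embedding to $K$, sending $K-I$ to low vertices among the first $21h$ vertices of $R$.

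The in-leaves with parent in $I$ are exactly the in-leaves that belong to $I$, so there are at most $a-4h$ of them. The image of each such parent has at least $\lceil(c-7h)/2\rceil=a-3h$ in-neighbours in $L$, and $K$ occupies at most $h$ of them. Hence these leaves can be placed greedily in $L$.

Similarly, at most $b-16h$ out-leaves have their parent outside $I$. The image of each such parent has at least $\lceil(|R|-21h)/2\rceil=b-10h$ out-neighbours in $R$, so these leaves can be placed greedily in $R$.

Every remaining leaf is an out-leaf whose parent has a high image or an in-leaf whose parent has a low image. The embedding can therefore be completed.
\end{proof}

\section{Global bounds}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=2$ is trivial. Let $A$ be an oriented tree with $n\ge3$ vertices, $h$ of which are not leaves. Corollary~\ref{cor:sqrt} gives $\unv(A)\le2n+8\sqrt n+116$. Since $39\sqrt h-h/1000\le380250$ for every $h$, Theorem~\ref{thm:saving} gives $\unv(A)\le2n+4\cdot10^5$.

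If $h\ge1.6\cdot10^9$, then $39\sqrt h\le39h/40000$, and Theorem~\ref{thm:saving} gives
\[
 \unv(A)\le2n-\frac h{40000}+350\le2n-2.
\]
If $h<1.6\cdot10^9$ and $n\ge10^{20}$, then $A$ has $n-h\ge32h^2$ leaves. Classifying them by parent and type gives at most $2h$ classes, one of which has at least $16h$ members. Theorem~\ref{thm:bundle} then gives $\unv(A)\le2n-2$. Together with $f(n)\ge2n-2$, this shows that $f(n)=2n-2$ for every $n\ge10^{20}$.
\end{proof}

\section{Concluding remarks}

We have not proved Sumner's conjecture for all $n$. The argument of Section~\ref{sec:global} shows that any counterexample with $n$ vertices and $h$ non-leaf vertices has $h<1.6\cdot10^9$ and $n<32h^2+h$. By \eqref{eq:DH}, more than a third of its vertices are leaves.

The threshold $10^{20}$ reflects the competition between the term $39\sqrt h$, which comes mainly from rounding the middle part in Lemma~\ref{lem:central}, and the saving $h/1000$ from Lemma~\ref{lem:union}. We have not optimised either constant. Reaching every $n$ by this method appears to require an embedding of the core that avoids the rounding error altogether, as Lemma~\ref{lem:split} does for the branches.

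\end{document}
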